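\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{lem}{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}

\begin{document}
\title{The Isodual Inequality and Higher Dimensional Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Akopyan and Karasev conjectured that, among spherical simplices whose polar has a given volume, the regular one has the largest volume. We prove this in every dimension. We further prove that every Euclidean simplex has an edge and a triangle at which the solid angle is at most the corresponding angle of the regular simplex. The same holds for faces of codimension three, which settles their conjecture on the angles at $k$-faces up to dimension six.
\end{abstract}

\section{Introduction}
Let $T$ be a simplex in $\mathbb R^d$ and let $F$ be a $k$-dimensional face of $T$. The \emph{angle of $T$ at $F$} is the fraction of a small ball, centered in the relative interior of $F$, that lies in $T$. Karasev, Kyn\v cl, Pat\'ak, Pat\'akov\'a and Tancer \cite[Question 7]{kkppt} asked whether the regular simplex maximizes the smallest angle at a vertex. Akopyan and Karasev extended the question to all faces.

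\begin{conj}[{\cite[Conjecture 2.4]{ak}}]\label{cface}
Let $0\le k\le d-2$. Every $d$-simplex has a $k$-face whose angle is at most the angle of the regular $d$-simplex at a $k$-face.
\end{conj}

They related it to an extremal problem on the sphere, which can be phrased in terms of cones. For a simplicial cone $K$, write $|K|$ for its normalized solid angle and $K^*$ for its dual cone.

\begin{conj}[Isodual inequality, {\cite[Conjecture 2.2]{ak}}]\label{cdual}
Among $n$-dimensional simplicial cones with a given value of $|K^*|$, the regular cone has the largest value of $|K|$.
\end{conj}

Conjecture \ref{cdual} implies the case $k=0$ of Conjecture \ref{cface}. To reach $k\ge1$, Akopyan and Karasev need in addition the isoperimetric inequality for spherical simplices \cite[Conjecture 2.3]{ak}. In this way they obtain the following.

\begin{thm}[Akopyan--Karasev]
Both conjectures hold in $\mathbb R^3$. In $\mathbb R^4$ they hold in a neighborhood of the regular simplex and of the regular cones respectively.
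\end{thm}

The case $k=d-2$ of Conjecture \ref{cface} is a form of Jung's theorem; see \cite{ma}. If $K$ may be any convex cone, Conjecture \ref{cdual} becomes a theorem of Gao, Hug and Schneider \cite{ghs}, with the circular cone as the extremal case. We prove the following.

\begin{thm}[Main Theorem]\label{main}
\
\begin{enumerate}
\item Let $K$ and $R$ be simplicial cones of dimension $n\ge2$, with $R$ regular. If $|K^*|\ge|R^*|$, then $|K|\le|R|$. Equality holds only if $K$ is congruent to $R$.
\item Let $0\le k\le d-2$ and $k\in\{0,1,2,d-3,d-2\}$. Every nonregular $d$-simplex has a $k$-face whose angle is strictly smaller than the angle of the regular $d$-simplex at a $k$-face.
\end{enumerate}
\end{thm}

Thus Conjecture \ref{cdual} is true in all dimensions, and Conjecture \ref{cface} is true for $d\le6$. The cases $k=1,2,d-3$ of part 2 are its main content, since $k=0$ follows from part 1 by the reduction in \cite{ak} and $k=d-2$ is known. We do not prove Conjecture \ref{cface} for $3\le k\le d-4$. We neither prove nor use the isoperimetric conjecture.

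The method comes from He's geometric proof \cite{he} of Tutte's theorem on graph reconstruction. He presents a matrix by vectors and perturbs it by a multiple of the all-ones matrix $J$. The angles spanned by vectors in good position add up to the whole ball, and they vary monotonically under the perturbation. This determines the parameter from the data of the facets. We use the same mechanism with inequalities in place of congruences. Each facet of a cone is compared with a regular cone, and the angle sum then bounds from below the one parameter that is left free.

The other tools are classical: Steiner symmetrization, the volume product of a simplex, the Perron--Frobenius theorem, and Pr\'ekopa's theorem \cite{pr}. In the proof of Theorem \ref{comp2} we differentiate a Gaussian measure at an extremal point and apply log-concavity on the facets. Mulgund \cite{mu} used a step of this kind to bound from below the Gaussian measure of a simplex containing a given ball; see \cite{jltw} for the spherical version of that result. Here we need upper bounds.

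The paper is arranged as follows. We first translate the angles of a simplex into normal cones and attach to each cone a number, its size, which duality inverts. Next we study the regular cones, whose Gram matrices are $I+tJ$. We then prove three comparison theorems. They bound the angle of a cone by its own size, by the sizes of its facets, and by the sizes of its faces of codimension two. The Main Theorem follows by adding up the normal cones.

\section{Notations}
We keep the following conventions.
\begin{enumerate}
\item A \emph{cone} of dimension $n$ is a set $K=\{\sum_1^n c_iv_i\mid c_i\ge0\}$ with linearly independent generators $v_1,\dots,v_n$. Interiors, normals and measures are taken in $\mathrm{span}\,K$.
\item $K_i$ is the facet of $K$ that omits $v_i$, and $u_i$ is its inner unit normal. The dual cone is $K^*=\{x\in\mathrm{span}\,K\mid (x,v_i)\ge0\ \forall i\}$. It is generated by $u_1,\dots,u_n$.
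\item $\gamma$ is the standard Gaussian measure of the linear space under discussion. On $\mathbb R$ its density is $\varphi$ and its distribution function is $\Phi$.
\item $|K|=\gamma(K)$. This is the norm of an angle in \cite{he}, divided by the volume of the unit ball.
\item A vector $\ell$ is \emph{central} for $K$ if $\ell\in K$ and $(\ell,v_i)>0$ for every $i$.
\item A cone is \emph{regular} if it has generators with Gram matrix $I+tJ$ for some $t$.
\end{enumerate}

\section{Geometric Interpretation}
Let $v_1,\dots,v_{d+1}$ be the outer unit normals of a $d$-simplex $T$. They are in good position in the sense of \cite{he}: they span $\mathbb R^d$ and
\begin{equation}\label{good}
\sum_i\alpha_iv_i=0,\qquad \alpha_i>0,\qquad \sum_i\alpha_i=1 .
\end{equation}
A $k$-face $F$ lies on $d-k$ facets, whose normals generate the \emph{normal cone} $N_F$. The angle of $T$ at $F$ is $|N_F^*|$. The normal cones of the vertices tile $\mathbb R^d$, so
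\begin{equation}\label{sum}
\sum_{x\ \mathrm{vertex}}|N_x|=1 .
\end{equation}
The faces of $N_x$ of codimension $k$ are the cones $N_F$ of the $k$-faces $F$ containing $x$.

\begin{defn}
The \emph{size} of a cone $K$ is
$$s(K)=\min_{e}\ \frac{|\det(v_1,\dots,v_n)|}{\prod_i (v_i,e)},$$
where $e$ runs over the unit vectors in the interior of $K^*$. The minimizing vector is the \emph{axis} of $K$.
\end{defn}

The quotient equals $(n-1)!$ times the volume of the simplex $\{x\in K\mid (x,e)=1\}$. In particular it does not depend on the lengths of the generators.

\begin{lem}\label{size}
The axis exists, is unique, and is central for $K$. Moreover $s(K)\,s(K^*)=n^n$.
\end{lem}
Proof: The product $\prod_i(v_i,e)$ has a positive maximum on the unit vectors of $K^*$. Let $e$ be a maximizer, and scale the generators so that $(v_i,e)=1$. The Lagrange condition gives $\sum v_i=ne$, so $e$ is central. For a unit vector $f\in K^*$, the inequality of means gives $\prod_i(v_i,f)\le(e,f)^n$. Hence $e$ is unique, and $s(K)=|\det(v_1,\dots,v_n)|$.

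Let $w_1,\dots,w_n$ be the dual basis, which generates $K^*$. Then $\sum w_i=e$ and $(w_i,e)=1/n$. For a unit vector $f\in K$ we get $\prod_i(w_i,f)\le((e,f)/n)^n\le n^{-n}$, with equality at $f=e$. So $s(K^*)=n^n|\det(w_1,\dots,w_n)|=n^n/s(K)$. Q.E.D.

\begin{lem}\label{split}
Let $p$ be an interior point of $K$. Put $b_i=(u_i,p)$ and $p_i=p-b_iu_i$. Then for $-\infty<t\le\infty$,
$$\gamma(K-tp)=\sum_{i=1}^n\int_{-\infty}^{tb_i}\varphi(r)\,\gamma\Big(K_i-\frac r{b_i}\,p_i\Big)\,dr ,$$
where the left side is read as $1$ for $t=\infty$.
\end{lem}
Proof: Let $D_i$ be the set of $x$ for which $(u_j,x)/b_j$ is smallest at $j=i$. These sets tile the space. Write $x=z-ru_i$ with $z\perp u_i$. Then $x\in D_i$ if and only if $x+(r/b_i)p\in K_i$, that is, $z\in K_i-(r/b_i)p_i$. Such a point lies in $K-tp$ if and only if $r\le tb_i$. Now apply Fubini's theorem on each $D_i$. Q.E.D.\\

The projections of the generators onto $p^\perp$ are in good position. For $t=\infty$, the terms in Lemma \ref{split} are the $n$ angles that these projections span, and the lemma is the angle sum of \cite{he}. The next lemma chooses $p$.

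\begin{lem}\label{perron}
Let $n\ge2$ and let $\ell_i$ be central for $K_i$, $1\le i\le n$. Then there exist $\lambda>0$, an interior point $p$ of $K$, and positive numbers $\pi_i$ with sum $1$, such that
$$(\ell_i,p)=\lambda\,(u_i,p)\quad\forall i,\qquad\qquad \sum_i\pi_i\ell_i=\lambda\sum_i\pi_iu_i .$$
The vector $\ell=\sum\pi_iu_i$ is central for $K$.
\end{lem}
Proof: Write $\ell_i=\sum_jx_{ij}u_j$. For $j\ne i$ we have $x_{ij}=(\ell_i,v_j)/(u_j,v_j)>0$. So $X+cI$ has positive entries for large $c$, where $X=(x_{ij})$. By the Perron--Frobenius theorem, $X$ has a positive right eigenvector $b$ and a positive left eigenvector $\pi$ with the same eigenvalue $\lambda$. Normalize $\sum\pi_i=1$ and define $p$ by $(u_j,p)=b_j$. This gives both equations.

The vector $y=\sum\pi_i\ell_i$ is a nonzero element of $K$, so $(\ell,y)>0$. Since $\|y\|^2=\lambda(\ell,y)$, we get $\lambda>0$. Finally $\ell=y/\lambda\in K$ and $(\ell,v_j)=\pi_j(u_j,v_j)>0$. Q.E.D.

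\section{Perturbation by $J$}
Let $n\ge 2$ and let $e$ be a unit vector. Take vectors $q_1,\dots,q_n\perp e$ with Gram matrix $I-J/n$. They are the vertices of a regular simplex centered at $0$. For $a>0$ the vectors $e+aq_i$ have Gram matrix
$$a^2\big(I+(a^{-2}-n^{-1})J\big).$$
They generate a regular cone with axis $e$, and every regular cone arises in this way. These cones increase with $a$, and their size is a constant times $a^{n-1}$. So a regular cone is determined up to congruence by its dimension and size. Its faces and its dual are regular.

\begin{defn}
The \emph{profile} of a regular cone $R$ with axis $e$ is the function $G(r)=\gamma(R-re)$.
\end{defn}

Write $R=\{he+y\mid y\perp e,\ h\ge Z(y)\}$. Then $Z(y)>0$ for $y\ne0$, and
\begin{equation}\label{mix}
G(r)=\mathbb E\,\Phi(r-Z),
\end{equation}
where $y$ is a standard Gaussian vector in $e^\perp$. So $G$ is positive and strictly increasing. It is log-concave by Pr\'ekopa's theorem \cite{pr}, which says that a marginal of a log-concave function is log-concave.

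For the rest of this section, $R$ is a regular cone of dimension $n\ge3$ and $G$ is the profile of a facet of $R$. For $\sigma>0$ put
$$G_\sigma(s)=n\int_{-\infty}^s\varphi(r)\,G(\sigma r)\,dr .$$

\begin{lem}\label{per}
\
\begin{enumerate}
\item $G_\sigma(\infty)$ is strictly increasing in $\sigma$, and $G_\sigma(0)$ is strictly decreasing in $\sigma$.
\item Let $\ell_R=\frac1n\sum u_i$ be the mean of the normals of $R$, and put $\sigma_R=\sqrt{\|\ell_R\|^{-2}-1}$. Then $\gamma(R-w)=G_{\sigma_R}((\ell_R,w))$ whenever $w$ is a multiple of the axis. In particular $G_{\sigma_R}(0)=|R|$ and $G_{\sigma_R}(\infty)=1$.
\end{enumerate}
\end{lem}
Proof: By (\ref{mix}), $G_\sigma(\infty)=n\,\mathbb E\,\Phi(-Z/\sqrt{1+\sigma^2})$, which increases strictly. This is $n$ times the angle of the regular cone obtained from the facet by replacing $a$ with $a\sqrt{1+\sigma^2}$. The claim on $G_\sigma(0)$ holds because $G$ is strictly increasing.

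For part 2, apply Lemma \ref{split} with $p=\ell_R/\|\ell_R\|$, which is the axis of $R$. Then $b_i=\|\ell_R\|$. By symmetry $p_i$ is a positive multiple of the axis of $R_i$, and $\|p_i\|/b_i=\sigma_R$. Q.E.D.\\

To descend two dimensions we need a second parameter. For $\sigma,\beta>0$ put
$$A(\sigma,\beta)=\int_{-\infty}^\infty\varphi(r)\,G_\sigma(\beta r)\,dr,\qquad B(\sigma,\beta)=\int_{-\infty}^0\varphi(r)\,G_\sigma(\beta r)\,dr .$$

\begin{lem}\label{per2}
\
\begin{enumerate}
\item $A$ is strictly increasing in $\beta$, and $B$ is strictly decreasing in $\beta$.
\item Let $x_0\ge1/\sqrt8$. For $\sigma\ge2x_0$ define $\beta(\sigma)>0$ by $\sigma\beta/\sqrt{1+\beta^2}=x_0$. Then $B(\sigma,\beta(\sigma))$ is nonincreasing and $A(\sigma,\beta(\sigma))$ is strictly decreasing on $[2x_0,\infty)$.
\end{enumerate}
\end{lem}
Proof: The claim on $B$ in part 1 is clear. For $A$, we have
$$\partial_\beta A=\int_0^\infty r\varphi(r)\,\big(G_\sigma'(\beta r)-G_\sigma'(-\beta r)\big)\,dr>0 .$$

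For part 2, observe that $A$ is the integral of $n\varphi(t)\varphi(r)G(\sigma t)$ over the half plane $t\le\beta r$, and $B$ is the integral over its part $r\le0$. Put $t=-\rho\cos\theta$ and $r=-\rho\sin\theta$. Let $\theta_0\in(0,\pi/2)$ satisfy $\cot\theta_0=\beta(\sigma)$, so that $\sigma\cos\theta_0=x_0$. The two regions are $\theta_0-\pi\le\theta\le\theta_0$ and $0\le\theta\le\theta_0$. Define
$$W(x)=\frac n{2\pi}\int_0^\infty G(-x\rho)\,\rho\,e^{-\rho^2/2}\,d\rho .$$
The substitution $x=\sigma\cos\theta$ gives
\begin{equation}\label{AB}
B=\int_{x_0}^\sigma\frac{W(x)\,dx}{\sqrt{\sigma^2-x^2}},\qquad A=2B+\int_{-x_0}^{x_0}\frac{W(x)\,dx}{\sqrt{\sigma^2-x^2}} .
\end{equation}
The last integral decreases strictly in $\sigma$. So it suffices to treat $B$.

If $G$ is replaced by $\Phi$, then $W$ becomes a constant multiple of
$$W_0(x)=1-\frac x{\sqrt{1+x^2}} .$$
We claim that $W/W_0$ is nonincreasing for $x>0$. By (\ref{mix}) and the log-concavity of $\Phi$, the function $G(-y)/\Phi(-y)$ is nonincreasing in $y$. Up to a constant, $W(x)/W_0(x)$ is the mean of this function for the probability density proportional to $\Phi(-y)\,y\,e^{-y^2/2x^2}$ on $y>0$. These densities have increasing likelihood ratios as $x$ grows, and the claim follows.

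Hence on $(x_0,\infty)$ the function $W$ is a mixture, with nonnegative weights, of the functions $W_0\mathbf 1_{\{x<y\}}$ with $x_0<y\le\infty$. It remains to show that each of the continuous functions
$$I_y(\sigma)=\int_{x_0}^{\min(y,\sigma)}\frac{W_0(x)\,dx}{\sqrt{\sigma^2-x^2}}$$
is nonincreasing for $\sigma\ge2x_0$. This is obvious where $\sigma>y$. Where $\sigma<y$ we have
$$I_y(\sigma)=\arcsin\sqrt{\frac{1+x_0^2}{1+\sigma^2}}-\arcsin\frac{x_0}\sigma,$$
$$I_y'(\sigma)=\frac{\sqrt{1+x_0^2}}{\sigma\sqrt{\sigma^2-x_0^2}}\left(\frac{x_0}{\sqrt{1+x_0^2}}-\frac{\sigma^2}{1+\sigma^2}\right).$$
The last factor decreases in $\sigma$. At $\sigma=2x_0$ it is nonpositive exactly when $(1+4x_0^2)^2\le16x_0^2(1+x_0^2)$, that is, when $x_0^2\ge1/8$. Q.E.D.

\section{Higher Dimensional Angles and Comparison Theorems}
We start from a standard consequence of Steiner symmetrization.

\begin{lem}\label{steiner}
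Among the $m$-simplices in $\mathbb R^m$ of a given volume, the Gaussian measure is largest exactly for the regular simplices centered at $0$.
\end{lem}
Proof: A simplex of measure at least $c>0$ meets a fixed ball and has width at least $c$. Its inradius is then at least $c/(m+1)$, so its diameter is bounded in terms of $c$ and the volume. Hence a maximizer $\Delta$ exists.

Fix an edge of $\Delta$, and let $H$ be the hyperplane through $0$ perpendicular to it. Slide every chord of $\Delta$ parallel to this edge until its midpoint lies on $H$. The result is a simplex of the same volume. The Gaussian measure of a nondegenerate chord increases strictly unless the chord stays in place. So $\Delta$ is symmetric about $H$. This reflection exchanges the ends of the edge and fixes the other vertices. Since the edge was arbitrary, $\Delta$ is regular and centered at $0$. Q.E.D.

\begin{thm}[First Comparison Theorem]\label{comp1}
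Let $K$ and $R$ be cones of dimension $n\ge2$. Suppose that $R$ is regular with profile $G$, and that $s(K)\le s(R)$. Let $e$ be the axis of $K$. Then
$$\gamma(K-w)\le G((e,w))\qquad\text{for all }w\in\mathrm{span}\,K .$$
In particular $|K|\le|R|$, with equality only if $K$ is congruent to $R$.
\end{thm}
Proof: Place $R$ in $\mathrm{span}\,K$ with axis $e$, and put $r=(e,w)$. Cut $K-w$ and $R-re$ by the hyperplane $(x,e)=h$. For $h<-r$ both sections are empty. For $h>-r$ they are simplices of volumes
$$\frac{(h+r)^{n-1}s(K)}{(n-1)!}\quad\text{and}\quad\frac{(h+r)^{n-1}s(R)}{(n-1)!},$$
and the second is regular and centered at $he$. Apply Lemma \ref{steiner} and integrate against $\varphi(h)\,dh$. If equality holds for $w=0$, then $s(K)=s(R)$ and the sections of $K$ are regular and centered. Q.E.D.

\begin{thm}[Second Comparison Theorem]\label{comp2}
Let $K$ and $R$ be cones of dimension $n\ge3$, with $R$ regular. Suppose that $s(K_i)\le s(R_1)$ for every $i$. Let $G$ be the profile of $R_1$. Then:
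\begin{enumerate}
\item there exist $\sigma\ge\sigma_R$ and a central vector $\ell$ for $K$ such that
$$\gamma(K-w)\le G_\sigma((\ell,w))\qquad\text{for all }w\in\mathrm{span}\,K;$$
\item $|K|\le|R|$, with equality only if $K$ is congruent to $R$.
\end{enumerate}
\end{thm}
Proof: Let $e_i$ be the axis of $K_i$. Apply Lemma \ref{perron} to $e_1,\dots,e_n$, and denote the eigenvalue by $\sigma$. Lemma \ref{split} and Theorem \ref{comp1} give
\begin{equation}\label{two}
1\le G_\sigma(\infty),\qquad |K|\le G_\sigma(0).
\end{equation}
By Lemma \ref{per}, the first inequality forces $\sigma\ge\sigma_R$. The second then gives $|K|\le G_{\sigma_R}(0)=|R|$.

Suppose that $|K|=|R|$. Then the second inequality in (\ref{two}) is an equality, so $\gamma(K_i-rp_i/b_i)=G(\sigma r)$ for all $r\le0$ and all $i$. Taking $r=0$, we see from Theorem \ref{comp1} that every $K_i$ is congruent to $R_1$. Any two generators lie in a common facet, so $K$ is congruent to $R$. This proves part 2.

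For part 1, take $\pi$ and $\ell=\sum\pi_iu_i$ from Lemma \ref{perron}, so that $\sum\pi_ie_i=\sigma\ell$. Regard $\gamma(K-w)$ as a function $f(c)$ of the coordinates $c_i=(u_i,w)$. This is the distribution function of a nondegenerate Gaussian vector, so it is smooth and Lipschitz. By Theorem \ref{comp1},
\begin{equation}\label{partial}
\partial_if(c)=\varphi(c_i)\,\gamma\big(K_i-(w-c_iu_i)\big)\le\varphi(c_i)\,G((e_i,w)).
\end{equation}
Define
$$M(s)=\max\Big\{f(c)\ \Big|\ \sum\pi_ic_i=s\Big\}.$$
Since $0<f(c)\le\Phi(\min_ic_i)$, the maximum is attained and $M(-\infty)=0$. Translating $c$ along $\mathbf 1=(1,\dots,1)$ shows that $M$ is Lipschitz.

Let $M$ be differentiable at $s$, and let $c$ be a maximizer. Then $\partial_if(c)=\mu\pi_i$ for some $\mu>0$. We have $M(s+h)\ge f(c+h\mathbf 1)$, with equality at $h=0$, and hence $M'(s)=\mu$. Raise (\ref{partial}) to the power $\pi_i$ and multiply over $i$. The functions $\varphi$ and $G$ are log-concave, while $\sum\pi_ic_i=s$ and $\sum\pi_i(e_i,w)=\sigma s$. Therefore
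$$M'(s)\le\Big(\prod_i\pi_i^{-\pi_i}\Big)\,\varphi(s)\,G(\sigma s)\le n\,\varphi(s)\,G(\sigma s).$$
Integrating, $M(s)\le G_\sigma(s)$. Q.E.D.

\begin{thm}[Third Comparison Theorem]\label{comp3}
Let $d\ge4$, and let $Q$ be the normal cone at a vertex of the regular $d$-simplex. Let $K$ be a cone of dimension $d$. Suppose that every face of $K$ of codimension two has size at most that of a face of $Q$ of codimension two. Then $|K|\le|Q|$, with equality only if $K$ is congruent to $Q$.
\end{thm}
Proof: Put $n=d-1$ and $R=Q_1$. Let $G$ be the profile of a facet of $R$, and form $G_\sigma$, $A$ and $B$ as in Section 4.

We first compute the parameters of $Q$. Its unit normals $u_i$ are parallel to the edges at a vertex of the regular simplex, and $(u_i,u_j)=1/2$ for $i\ne j$. The unit normals of the facet $Q_i$ are $(2u_j-u_i)/\sqrt3$ for $j\ne i$, and their inner products are $1/3$. Thus
$$\|\ell_R\|^2=\frac{n+2}{3n},\qquad \sigma_R^2=\frac{2(n-1)}{n+2}>\frac12 .$$
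If $p$ is the axis of $Q$, then $(\ell_{Q_i},p)=(u_i,p)/\sqrt3$, and $p_i$ lies on the axis of $Q_i$. Lemma \ref{split} and Lemma \ref{per} give
\begin{equation}\label{model}
d\,A(\sigma_R,1/\sqrt3)=1,\qquad d\,B(\sigma_R,1/\sqrt3)=|Q| .
\end{equation}
Put $x_0=\sigma_R/2$. Then Lemma \ref{per2} applies, and $\beta(\sigma_R)=1/\sqrt3$.

Now we turn to $K$. Theorem \ref{comp2} applies to each facet $K_i$. It gives $\sigma_i\ge\sigma_R$ and a central vector $\ell_i$ for $K_i$ with
$$\gamma(K_i-w)\le G_{\sigma_i}((\ell_i,w))\qquad\text{for all }w\in\mathrm{span}\,K_i .$$
Put $\beta_i=\beta(\sigma_i)$, and apply Lemma \ref{perron} to the vectors $\ell_i/\beta_i$. We obtain $\lambda>0$ and an interior point $p$ of $K$ with $(\ell_i,p)=\lambda\beta_i(u_i,p)$. By Lemma \ref{split},
\begin{equation}\label{three}
1\le\sum_{i=1}^dA(\sigma_i,\lambda\beta_i),\qquad |K|\le\sum_{i=1}^dB(\sigma_i,\lambda\beta_i).
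\end{equation}
By Lemma \ref{per2} and (\ref{model}), $A(\sigma_i,\beta_i)\le1/d$, with equality only if $\sigma_i=\sigma_R$. So the first inequality in (\ref{three}) forces $\lambda\ge1$. It forces $\lambda>1$ unless every $\sigma_i$ equals $\sigma_R$. Using Lemma \ref{per2} once more,
$$|K|\le\sum_iB(\sigma_i,\lambda\beta_i)\le\sum_iB(\sigma_i,\beta_i)\le d\,B(\sigma_R,1/\sqrt3)=|Q| .$$

Suppose that equality holds. Then $\lambda=1$, every $\sigma_i$ equals $\sigma_R$, and $\gamma(K_i-rp_i/b_i)=G_{\sigma_R}(\beta_ir)$ for all $r\le0$. Taking $r=0$ gives $|K_i|=|R|$. By Theorem \ref{comp2} every $K_i$ is congruent to $R$, so $K$ is congruent to $Q$. Q.E.D.

\section{Proof of the Main Theorem}
Let $K$ and $R$ be cones of the same dimension $n\ge2$, with $R$ regular. If $s(K)>s(R)$, then $s(K^*)<s(R^*)$ by Lemma \ref{size}, and so $|K^*|<|R^*|$ by Theorem \ref{comp1}. In other words,
\begin{equation}\label{key}
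|K^*|\ge|R^*|\quad\Longrightarrow\quad s(K)\le s(R).
\end{equation}
Together with Theorem \ref{comp1}, this proves part 1.

For part 2, let $T$ be a $d$-simplex whose angle at every $k$-face is at least the corresponding angle of the regular simplex. We must show that $T$ is regular. Equivalently, its normals satisfy $(v_i,v_j)=-1/d$ for all $i\ne j$.\\

\emph{The cases $k=0,1,2$.} Let $Q$ be the normal cone at a vertex of the regular simplex, so that $|Q|=1/(d+1)$. Let $x$ be a vertex of $T$. By (\ref{key}), every face of $N_x$ of codimension $k$ has size at most that of the corresponding face of $Q$. Apply Theorem \ref{comp1}, \ref{comp2} or \ref{comp3}, according as $k=0$, $1$ or $2$. We get $|N_x|\le1/(d+1)$. By (\ref{sum}), equality holds at every vertex. So every $N_x$ is congruent to $Q$, and $T$ is regular.\\

For the two remaining cases, choose $i$ so that $a=\alpha_i$ is the largest weight in (\ref{good}). Put $c_j=-(v_i,v_j)$ for $j\ne i$. Then
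\begin{equation}\label{row}
a\ge\frac1{d+1},\qquad \sum_{j\ne i}\alpha_jc_j=a .
\end{equation}

\emph{The case $k=d-2$.} The hypothesis gives $c_j\le1/d$. So $a\le(1-a)/d$ by (\ref{row}). Hence all the weights equal $1/(d+1)$, and all $c_j$ equal $1/d$. Now any index can serve as $i$, so $T$ is regular.\\

\emph{The case $k=d-3$.} We may assume that $d\ge6$, since otherwise $k\le2$. The area of a spherical triangle is $2\pi$ minus the perimeter of its polar. So the hypothesis says that for distinct $i,j,l$,
\begin{equation}\label{tri}
\arcsin(-(v_i,v_j))+\arcsin(-(v_i,v_l))+\arcsin(-(v_j,v_l))\le3\arcsin\frac1d .
\end{equation}
Fix $j\ne i$ with $c_j\ge0$, and put $t_j=(a+\alpha_j)/(1-a-\alpha_j)$. Pairing (\ref{good}) with $v_i+v_j$, we find $l\ne i,j$ such that
$$2g:=-(v_i+v_j,v_l)\ge(1-c_j)\,t_j\ge0 .$$
For $g\ge0$, the sum $\arcsin(g+h)+\arcsin(g-h)$ is smallest at $h=0$. Also $\arcsin$ is convex on $[0,1]$. So the left side of (\ref{tri}) is at least $3\arcsin((c_j+2g)/3)$. Therefore
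\begin{equation}\label{pair}
c_j+(1-c_j)\,t_j\le\frac3d\qquad\text{whenever }c_j\ge0 .
\end{equation}

If $a>1/4$, then (\ref{row}) gives some $c_j>1/3$, and also $t_j>1/3$. The left side of (\ref{pair}) then exceeds $5/9$, which is impossible for $d\ge6$. So every weight is at most $1/4$.

Inequality (\ref{pair}) can be written as $(1-c_j)(1-t_j)\ge1-3/d$. Since $a\ge1/(d+1)$, it implies $c_j\le\psi(\alpha_j)$, where
$$\psi(x)=1-\frac{d-3}d\cdot\frac{1-z}{1-2z},\qquad z=x+\frac1{d+1}<\frac12 .$$
The function $x\psi(x)$ is concave in this range. Its tangent line at $x=1/(d+1)$ is
$$L(x)=\frac{1-4x}{d(d-3)} .$$
Thus $\alpha_jc_j\le L(\alpha_j)$ when $c_j\ge0$. The same bound holds when $c_j<0$, because $\alpha_j\le1/4$. Summing over $j$ and using (\ref{row}), we get
$$a\le\frac{d-4(1-a)}{d(d-3)},$$
which simplifies to $a\le1/(d+1)$. So all the weights equal $1/(d+1)$, and every bound $\alpha_jc_j\le L(\alpha_j)$ is an equality. This gives $c_j=1/d$. Any index can serve as $i$, so $T$ is regular. This completes the proof of Theorem \ref{main}. Q.E.D.\\

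The argument for vertices and edges needs only simplicial normal cones that tile the space.

\begin{cor}
Let $P$ be a simple convex polytope in $\mathbb R^d$, $d\ge3$, with $N$ vertices. Let $R$ be the regular $d$-dimensional cone with $|R|=1/N$. Then $P$ has a vertex with angle at most $|R^*|$ and an edge with angle at most $|R_1^*|$.
\end{cor}
Proof: If all vertex angles exceed $|R^*|$, then $|N_x|<1/N$ for every vertex $x$, by part 1 of the Main Theorem. If all edge angles exceed $|R_1^*|$, the same follows from (\ref{key}) and Theorem \ref{comp2}. Both contradict (\ref{sum}). Q.E.D.\\

For $d=4$ and $N=16$ or $600$, these bounds are the angles of the tesseract and of the $120$-cell. They were proved in \cite[Theorems 4.3 and 4.4]{ak} for polytopes close to the regular ones.

Theorem \ref{comp2} assumes a bound on the sizes of the facets, but its conclusion is about the angle. For this reason it cannot simply be iterated. Does the hypothesis $s(K_i)\le s(R_1)$ for all $i$ imply $s(K)\le s(R)$? By (\ref{key}) and (\ref{sum}), a positive answer would give Conjecture \ref{cface} for every $k$. We have not been able to decide this question.

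\begin{thebibliography}{9}
\bibitem{ak} A. Akopyan and R. Karasev, \emph{Bounding minimal solid angles of polytopes}, arXiv:1505.05263.
\bibitem{ghs} F. Gao, D. Hug and R. Schneider, \emph{Intrinsic volumes and polar sets in spherical space}, Math. Notae 41 (2003), 159--176.
\bibitem{he} H. He, \emph{Reconstruction and higher dimensional geometry}, J. Combin. Theory Ser. B 97 (2007), 421--429.
\bibitem{jltw} J. Jin, J. Li, H. Tan and J. Wang, \emph{A proof and some consequences of the spherical cap conjecture}, arXiv:2612.06442.
\bibitem{kkppt} R. Karasev, J. Kyn\v cl, P. Pat\'ak, Z. Pat\'akov\'a and M. Tancer, \emph{Bounds for Pach's selection theorem and for the minimum solid angle in a simplex}, Discrete Comput. Geom. 54 (2015), 610--636.
\bibitem{ma} H. Maehara, \emph{On dihedral angles of a simplex}, J. Math. Res. 5 (2013).
\bibitem{mu} A. Mulgund, \emph{Stochastic domination of Gaussian maxima by the regular simplex}, arXiv:2609.28452.
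\bibitem{pr} A. Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) 34 (1973), 335--343.
\end{thebibliography}
\end{document}
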